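\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wK}{\widetilde{K}}

\begin{document}
\title{A Sharp Bound on the Proportional Choice Number of Graphs with a Forbidden Complete Bipartite Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proportional choosability is a list version of equitable coloring in which each color must be used in proportion to the number of lists containing it. Grace and Mudrock recently proved that the proportional choice number satisfies $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$, which is $2\Delta(G)$ for regular graphs. We show that, at large maximum degree, the coloring number can be replaced by the size of a forbidden complete bipartite subgraph. For fixed $s>t\geq1$ and all sufficiently large $\Delta$, the largest proportional choice number of a $K_{t+1,s}$-free graph with maximum degree $\Delta$ is exactly $\Delta+t$. In particular, $\chi_{pc}(G)\leq\Delta(G)+1$ for every graph of large maximum degree without a $4$-cycle. For every $t$, the bound fails if the assumption on $\Delta$ is dropped. The proof rests on a new lower bound for the homological connectivity of independence complexes, which also shows that blocks of size $\Delta+t$ force an independent transversal in these graphs.
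\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, and $\N=\{1,2,\ldots\}$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. We write $B_j(X)$ for the set of vertices within distance $j$ of $X$, which may be a vertex, a set or a sequence of vertices. The maximum degree of $G$ is $\Delta(G)$. The \emph{coloring number} $\col(G)$ is one more than the largest minimum degree of a subgraph of $G$. A graph is \emph{$H$-free} if it has no subgraph, induced or not, isomorphic to $H$. Given a partition of $V(G)$ into blocks, an \emph{independent transversal} is an independent set with exactly one vertex in each block.

\subsection{Equitable List Coloring and Proportional Coloring}

Hajnal and Szemer\'edi~\cite{HS70} proved that every graph $G$ has a proper $(\Delta(G)+1)$-coloring whose classes differ in size by at most one. There are several list versions of this notion. A \emph{$k$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and an \emph{$L$-coloring} chooses the color of each $v$ from $L(v)$. Kostochka, Pelsmajer, and West~\cite{KP03} call $G$ \emph{equitably $k$-choosable} if every $k$-assignment $L$ admits a proper $L$-coloring that uses no color more than $\lceil|V(G)|/k\rceil$ times. They conjectured that this holds whenever $k>\Delta(G)$; see~\cite{KK13} for partial results.

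Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19} introduced a two-sided version. Let $\mu(c)$ be the number of lists of a $k$-assignment $L$ that contain the color $c$. A proper $L$-coloring is \emph{proportional} if it uses each color $c$ either $\lfloor\mu(c)/k\rfloor$ or $\lceil\mu(c)/k\rceil$ times. A graph is \emph{proportionally $k$-choosable} if every $k$-assignment admits such a coloring, and the least such $k$ is the \emph{proportional choice number} $\chi_{pc}(G)$.

\begin{pro}[\cite{KM19}]\label{pro:basic}
A proportionally $k$-choosable graph is equitably $k$-choosable and proportionally $(k+1)$-choosable.
\end{pro}

It was asked in~\cite{KM19} whether $\chi_{pc}(G)\leq\Delta(G)+1$ always holds. Mudrock gave counterexamples, adapting a construction of Szab\'o and Tardos~\cite{ST06}. Grace and Mudrock then proved a matching upper bound.

\begin{thm}[\cite{M26}]\label{thm:lower}
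For $a,b\in\N$, the disjoint union of $a+b-1$ copies of $K_{a,b}$ has proportional choice number $a+b$.
\end{thm}

\begin{thm}[\cite{GM26}]\label{thm:GM}
If $G$ has an edge, then $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$.
\end{thm}

\subsection{Paper Focus}

Theorem~\ref{thm:GM} gives $2\Delta$ for every $\Delta$-regular graph, even one of large girth, although the examples in Theorem~\ref{thm:lower} are made of complete bipartite graphs. Our main result says that, at large maximum degree, excluding these subgraphs is enough.

\begin{thm}\label{thm:main}
For all $t\in\N$ and $\xi\in(0,1)$ there is a $\Delta_0$ with the following property. If $G$ has maximum degree $\Delta\geq\Delta_0$ and every $t+1$ vertices of $G$ have at most $\Delta^{1-\xi}$ common neighbors, then
\[
\chi_{pc}(G)\leq\Delta+t.
\]
Moreover, every partition of $V(G)$ into blocks of size at least $\Delta+t$ has an independent transversal.
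\end{thm}

\begin{cor}\label{cor:exact}
Fix integers $s>t\geq1$. For all sufficiently large $\Delta$, the maximum of $\chi_{pc}(G)$ over $K_{t+1,s}$-free graphs $G$ with maximum degree $\Delta$ is exactly $\Delta+t$.
\end{cor}

A graph with $\col(G)=t+1$ is $K_{t+1,t+1}$-free. So Corollary~\ref{cor:exact} contains Theorem~\ref{thm:GM} once $\Delta(G)$ is large in terms of $\col(G)$, but it places no restriction on the coloring number. For $\Delta$-regular graphs without $4$-cycles it lowers the bound from $2\Delta$ to $\Delta+1$. The question from~\cite{KM19} thus has a positive answer for $C_4$-free graphs of large maximum degree, and by Proposition~\ref{pro:basic} these graphs satisfy the conjecture from~\cite{KP03}. We do not improve Theorem~\ref{thm:GM} at small maximum degree, where the bound $\Delta+t$ can be false (Proposition~\ref{pro:small}).

For comparison, Haxell~\cite{H01} proved that blocks of size $2\Delta$ always force an independent transversal. Aharoni, Holzman, Howard, and Spr\"ussel~\cite{AHHS15} showed that $2\Delta-1$ suffices for $K_{\Delta,\Delta}$-free graphs with $\Delta\geq3$. Loh and Sudakov~\cite{LS07} obtained $(1+o(1))\Delta$ when each vertex has $o(\Delta)$ neighbors in each other block. Theorem~\ref{thm:main} makes no such assumption on the partition.

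Like Grace and Mudrock, we deduce our result from a lower bound on the connectivity of independence complexes. Their bound comes from Meshulam's recursion~\cite{Me03}. Ours is closer to the Laplacian method of Aharoni, Berger, and Meshulam~\cite{ABM05} and to Lew's refinement of it by exterior algebra~\cite{L24}. Lew's theorem and a fourth-moment estimate would already give $(1+o(1))\Delta$ in Theorem~\ref{thm:main}. To get the exact value, we replace the Laplacian by a nonsymmetric operator and show that it is invertible by working in a weighted $L^q$ space with $q$ of order $\log\Delta$.

Section~\ref{prelim} gives the topological background, states the connectivity bound, and recalls the reduction from~\cite{GM26}. Section~\ref{core} proves the connectivity bound. Section~\ref{main} deduces Theorem~\ref{thm:main} from a more general statement in which $t$ may grow with $\Delta$.

\section{Simplicial Complex Preliminaries}\label{prelim}

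\subsection{Homological Connectivity}

For a finite simplicial complex $\mathcal C$, let $\eta(\mathcal C)$ be the least $j\geq0$ with $\widetilde H_{j-1}(\mathcal C;\mathbb R)\neq0$, or $\infty$ if there is none. Complex coefficients give the same value. We use three standard facts. A cone has $\eta=\infty$. The parameter $\eta$ is additive under joins, by the K\"unneth formula. Finally, the faces of $\mathcal C$ with at most $a$ elements form a complex with $\eta\geq\min\{\eta(\mathcal C),a\}$.

We also need the homological form of the topological Hall theorem of Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{Me01}.

\begin{thm}[see {\cite[Proposition~5.1]{ABM05}}]\label{thm:hall}
Suppose $W_1,\ldots,W_l$ partition the vertex set of a complex $\mathcal C$. If, for each nonempty $J\subseteq\{1,\ldots,l\}$, the subcomplex induced on $\bigcup_{j\in J}W_j$ has $\eta\geq|J|$, then some face of $\mathcal C$ has exactly one vertex in each $W_j$.
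\end{thm}

Let $\I(G)$ be the complex of independent sets of $G$. We call $G$ \emph{$k$-good} if $\eta(\I(G[X]))\geq|X|/k$ for every $X\subseteq V(G)$. The next lemma uses the exact sequence behind Meshulam's recursion~\cite{Me03}, read in the other direction.

\begin{lem}\label{lem:delete}
If $G$ is $k$-good and $\Delta(G)<k$, then every spanning subgraph of $G$ is $k$-good.
\end{lem}

\begin{proof}
It suffices to delete one edge $e=uv$. Let $H=G[X]$ with $u,v\in X$, and let $H'=H-(N[u]\cup N[v])$. The faces of $\I(H-e)$ outside $\I(H)$ are the sets $\{u,v\}\cup I$ with $I\in\I(H')$. So the long exact sequence of the pair gives
\[
\eta(\I(H-e))\geq\min\{\eta(\I(H)),\ \eta(\I(H'))+2\}.
\]
Since $H'$ has at least $|X|-2k$ vertices, the right side is at least $|X|/k$.
\end{proof}

Here is the connectivity bound on which the paper rests.

\begin{thm}\label{thm:core}
For every $\eps\in(0,1)$, the following holds for all sufficiently large $k$. Suppose that every vertex $y$ of a graph $G$ satisfies $|N[y]|\leq k$ and
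\begin{enumerate}
\item[(i)] $\sum_{u\in V(G)}|N[y]\cap N[u]|^2\leq k^{3-\eps}$,
\item[(ii)] $|N[y]\cap N[u]|\leq(1-\eps)k$ for all $u\notin N[y]$.
\end{enumerate}
Then $G$ is $k$-good.
\end{thm}

\subsection{From Connectivity to Coloring}

The following argument is that of Grace and Mudrock~\cite[Section~3]{GM26}. We include it because they use homotopical connectivity and a particular value of $k$.

\begin{lem}\label{lem:reduce}
If $k\in\N$ and $G$ is $k$-good, then $G$ is proportionally $k$-choosable.
\end{lem}

\begin{proof}
Let $L$ be a $k$-assignment, and assume first that $k$ divides every $\mu(c)$. For a color $c$, let $\mathcal C_c$ have as faces the sets $I\times\{c\}$, where $I$ is an independent set of at most $\mu(c)/k$ vertices whose lists contain $c$. Let $\mathcal C$ be the join of these complexes, with blocks $\{v\}\times L(v)$. For $X\subseteq V(G)$ put $X_c=\{v\in X:c\in L(v)\}$. The subcomplex induced on the blocks indexed by $X$ has
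\[
\eta\geq\sum_c\min\{\eta(\I(G[X_c])),\mu(c)/k\}\geq\sum_c|X_c|/k=|X|.
\]
By Theorem~\ref{thm:hall}, some proper $L$-coloring uses each $c$ at most $\mu(c)/k$ times. These bounds add up to $|V(G)|$, so all are attained.

In general, for each color $c$ such that $\mu(c)$ leaves a remainder $a\neq0$ modulo $k$, add $k$ isolated vertices whose lists share $k-1$ new colors that occur nowhere else. Complete $k-a$ of these lists with $c$, and the others with one further new color $*$, the same for all $c$. The new graph is $k$-good, because an isolated vertex makes the independence complex a cone. All multiplicities are now divisible by $k$; for $*$ this holds because it holds for their sum. Color the new graph as above. Each of the $k-1$ colors introduced for $c$ is used exactly once, so $c$ is used on at most one new vertex. Hence $c$ is used $\lceil\mu(c)/k\rceil$ or $\lfloor\mu(c)/k\rfloor$ times on $G$.
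\end{proof}

\section{Proving Theorem~\ref{thm:core}}\label{core}

The hypotheses pass to induced subgraphs. So we let $V=V(G)$ and $n=|V|$, fix $m\in\N$ with $km<n$, and show that $\widetilde H_{m-1}(\I(G);\mathbb C)=0$. Let $\Sigma$ be the family of independent $m$-sets, which we may assume is nonempty.

We will construct an operator on the $(m-1)$-chains that sends cycles to boundaries, and prove that it is injective. It is a positive diagonal operator plus two terms $D$ and $Q$. Relative to the diagonal, $D$ is bounded in $L^\infty$ and polynomially small in $L^2$, while $Q$ is small in $L^\infty$ and polynomially bounded in $L^1$. Interpolation makes both small in one space $L^q$.

We choose $\delta\in(0,\eps/100)$ small in terms of $\eps$, then $\gamma\in(0,1/4)$ small in terms of $\delta$, and then $k$ large. Constants in $O(\cdot)$ are absolute. Those in $O_\delta(\cdot)$ may depend on $\eps$ and $\delta$, and those in $O_\gamma(\cdot)$ also on $\gamma$. None depends on $G$, $m$ or $k$.

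\subsection{Free Vertices and Positions}

Let $A$ be the $V\times V$ matrix with $A(x,y)=1$ if $y\in N[x]$ and $A(x,y)=0$ otherwise, and let $P=A/k$. Then $P$ is symmetric and nonnegative with row sums at most $1$, so its operator norm is at most $1$. By (i),
\begin{equation}\label{eq:rows}
\sum_u(AP^j)(y,u)^2\leq k^{1-\eps}\qquad(y\in V,\ j\geq1).
\end{equation}

For an independent set $\tau$, let $R(\tau)=V\setminus\bigcup_{v\in\tau}N[v]$ be its set of \emph{free} vertices, and put
\[
r(\tau)=|R(\tau)|,\qquad h_\tau(x)=\sum_{x'\in R(\tau)}P^2(x,x'),\qquad g(\tau)=\sum_{x\in R(\tau)}h_\tau(x).
\]
A \emph{position} is a pair $(\tau,y)$ with $y\in R(\tau)$. We write $\tau+y$ for $\tau\cup\{y\}$, and define
\[
S_\tau(y)=N[y]\cap R(\tau),\qquad
\alpha_\tau(y)=\frac{r(\tau)-r(\tau+y)}{k},\qquad
\beta_\tau(y)=\frac{g(\tau)-g(\tau+y)}{k}.
\]
We drop $\tau$ and $y$ when they are clear. Thus $k\alpha=|S|$, and $k\beta$ is the total $P^2$-weight of the ordered pairs of vertices of $R(\tau)$ that meet $N[y]$. In particular, $(\alpha,\beta)\in[0,1]\times[0,2]$, and neither coordinate increases when $\tau$ grows. Also
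\begin{equation}\label{eq:beta}
k\beta=\sum_{x\in S}\bigl(h_\tau(x)+h_{\tau+y}(x)\bigr),\qquad
\sum_{x\in S}\bigl(h_\tau(x)-h_{\tau+y}(x)\bigr)=\sum_{x,x'\in S}P^2(x,x')\leq k^{1-\eps},
\end{equation}
where the inequality follows from~\eqref{eq:rows} with $j=1$.

A position is \emph{$\lambda$-loose} if $\alpha\leq1-\lambda$ or $\beta\geq\lambda$. An element $y$ of $\sigma\in\Sigma$ is said to have a property when the position $(\sigma-y,y)$ has it. The set of \emph{defects} of $\sigma$ is
\[
Z(\sigma)=R(\sigma)\cup\{y\in\sigma:\alpha_{\sigma-y}(y)<1\}.
\]
The assumption $km<n$ enters only through the next lemma.

\begin{lem}\label{lem:count}
Let $\sigma\in\Sigma$ and $\lambda\geq2k^{-\eps}$. Then $r(\sigma)\geq1$ and $|Z(\sigma)|\leq3r(\sigma)$. At most $6r(\sigma)/(\lambda k)$ elements of $\sigma$ are $\lambda$-loose, and they all lie in $B_3(Z(\sigma))$.
\end{lem}

\begin{proof}
Write $r=r(\sigma)$ and $S_y=S_{\sigma-y}(y)$ for $y\in\sigma$. The sets $S_y$ are disjoint. A vertex that is neither free nor in some $S_y$ lies in at least two of the sets $N[y]\setminus S_y$. Hence
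\[
n-r\leq\sum_y|S_y|+\frac12\sum_y(k-|S_y|)=km-\frac12\sum_y(k-|S_y|).
\]
So $\sum_y(k-|S_y|)<2r$. This gives $r\geq1$ and $|Z(\sigma)|\leq3r$. It also shows that at most $2r/(\lambda k)$ elements have $\alpha\leq1-\lambda$, and these are defects.

If $y$ has $\beta\geq\lambda$, then~\eqref{eq:beta} gives $\sum_{x\in S_y}h_\sigma(x)\geq\lambda k/4$. In particular, $y\in B_3(R(\sigma))$. Since $\sum_{x\in V}h_\sigma(x)\leq r$, there are at most $4r/(\lambda k)$ such elements.
\end{proof}

\begin{lem}\label{lem:half}
For $\sigma\in\Sigma$, at least half of the vertices $y\in R(\sigma)$ satisfy $\alpha_\sigma(y)^3\leq4\beta_\sigma(y)$.
\end{lem}

\begin{proof}
For $x\in R(\sigma)$ put $a_x=|S_\sigma(x)|\geq1$. Given $y\in R(\sigma)$, let $\sum'$ denote summation over all $x\in S_\sigma(y)$ and $v\in S_\sigma(x)$. By H\"older's inequality,
\[
a_y^3=\Bigl(\sum\nolimits'\frac1{a_x}\Bigr)^3\leq
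\Bigl(\sum\nolimits'a_v\Bigr)\Bigl(\sum\nolimits'\frac1{a_xa_v}\Bigr)\Bigl(\sum\nolimits'\frac1{a_x^2}\Bigr).
\]
The first factor is at most $k^2\sum_{x\in S_\sigma(y)}h_\sigma(x)\leq k^3\beta_\sigma(y)$. Each of the other two has average $1$ over $y\in R(\sigma)$. So for at least half of these $y$ their sum is at most $4$, and then their product is at most $4$.
\end{proof}

\subsection{The Operator}

Fix a smooth function $\phi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$. Put
\[
F_0(\alpha,\beta)=\phi\Bigl(\frac{\alpha^3}{\beta+\delta^3}\Bigr),\qquad
F_1=\frac{\partial F_0}{\partial\alpha},\qquad F_2=\frac{\partial F_0}{\partial\beta}.
\]
These functions are smooth near $[0,1]\times[0,2]$, and on this rectangle $\alpha|F_1|+\beta|F_2|=O(1)$. Write $F_i(\tau,y)$ for $F_i(\alpha_\tau(y),\beta_\tau(y))$. A position is \emph{active} if $\alpha^3\leq5(\beta+\delta^3)$. All three $F_i$ vanish at the other positions. An active position is $\frac1{20}$-loose, so
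\begin{equation}\label{eq:active}
\text{each $\sigma\in\Sigma$ has $O(r(\sigma)/k)$ active elements.}
\end{equation}
Note also that an active position with $\beta<\delta^3$ has $\alpha<3\delta$.

We regard chains of $\I(G)$ as alternating complex functions on tuples of vertices that vanish off the independent sets. We order $V$ and identify each set with its increasing tuple. The boundary map is $(\partial z)(\tau)=\sum_uz(u,\tau)$. Let $s(y,\sigma)=(-1)^{j-1}$ when $y$ is the $j$th entry of $\sigma$, and define a map $\Theta$ raising dimension by one by
\[
(\Theta z)(\sigma)=\sum_{y\in\sigma}s(y,\sigma)F_0(\sigma-y,y)\,z(\sigma-y)\qquad(\sigma\text{ independent}).
\]
Let $T=\partial\Theta+\Theta\partial$, acting on the space $\mathbb C^\Sigma$ of $(m-1)$-chains. It maps cycles to boundaries. If it is injective, then the spaces of cycles and boundaries have the same dimension. So \emph{it suffices to prove that $T$ is injective}.

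A \emph{kernel} $K$ assigns to each independent $(m-1)$-set $\tau$ a real matrix $K_\tau$ indexed by $R(\tau)$. We define its action on $\mathbb C^\Sigma$ and its row sums by
\[
(Kz)(\sigma)=\sum_{y\in\sigma}s(y,\sigma)\sum_uK_{\sigma-y}(y,u)\,z(u,\sigma-y),\qquad
|K|(\sigma)=\sum_{y\in\sigma}\sum_u|K_{\sigma-y}(y,u)|,
\]
where $u$ ranges over $R(\sigma-y)$. Writing $\tau=\sigma-y$ inside the sums, we have
\begin{align*}
(\Theta\partial z)(\sigma)&=\sum_{y\in\sigma}s(y,\sigma)F_0(\tau,y)\sum_{u\in R(\tau)}z(u,\tau),\\
(\partial\Theta z)(\sigma)&=\sum_{u\in R(\sigma)}\Bigl(F_0(\sigma,u)z(\sigma)-\sum_{y\in\sigma}s(y,\sigma)F_0(\tau+u,y)z(u,\tau)\Bigr).
\end{align*}
Together with Lemma~\ref{lem:half}, this gives
\begin{equation}\label{eq:T}
(Tz)(\sigma)=p(\sigma)z(\sigma)+(Kz)(\sigma),\qquad p(\sigma)=\sum_{u\in R(\sigma)}F_0(\sigma,u)\geq\frac{r(\sigma)}2,
\end{equation}
where from now on $K$ is the kernel
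\[
K_\tau(y,u)=\begin{cases}F_0(\tau,y)&\text{if }u\in N[y],\\ F_0(\tau,y)-F_0(\tau+u,y)&\text{otherwise.}\end{cases}
\]

Next we linearize $K$. For given $\tau$, define matrices indexed by $R(\tau)$ as follows. Let $M_0$ be the identity, let $M_1$ be the restriction of $P$, and let
\[
M_2(x,u)=\frac2k\sum_{\substack{x'\in R(\tau)\\ \{x,x'\}\cap N[u]\neq\emptyset}}P^2(x,x').
\]
Then $M_2\leq2P+2P^3$ entrywise, and $\sum_uM_2(x,u)\leq4h_\tau(x)$. Each $M_i$ is therefore bounded entrywise by the symmetric matrix $M=I+2P+2P^3$, whose row sums are at most $5$. Put
\[
\wK_\tau(y,u)=\sum_{i=0}^2F_i(\tau,y)\sum_{x\in S_\tau(y)}M_i(x,u).
\]
The entries of $K$ and $\wK$ are $O_\delta(1)$. By~\eqref{eq:beta}, every position $(\tau,y)$ satisfies
\begin{equation}\label{eq:rowsum}
\sum_u|\wK_\tau(y,u)|\leq F_0\,\alpha k+|F_1|\sum_{x\in S}\sum_{u\in R(\tau)}P(x,u)+4|F_2|\beta k=O(k),
\end{equation}
because the double sum is at most $\alpha k$.

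A \emph{move} from $\tau+y$ to $\tau+u$ is a triple $(\tau,y,u)$ such that $|\tau|=m-1$, the position $(\tau,y)$ is $\delta^3$-loose, and $u\in R(\tau)\cap B_4(y)$. We claim that both $K_\tau(y,u)$ and $\wK_\tau(y,u)$ vanish unless $(\tau,y,u)$ is a move. This is clear for $\wK$. For $K$, note that adding a vertex $u\notin B_4(y)$ to $\tau$ changes neither $\alpha_\tau(y)$ nor $\beta_\tau(y)$. If $(\tau,y)$ is not $\delta^3$-loose, then it is inactive. In that case $(\tau+u,y)$ is also inactive for $u\notin N[y]$, since it has $\beta<\delta^3$ and, by (ii), $\alpha>\eps-\delta^3>3\delta$. This proves the claim.

Call a position $(\tau,u)$ \emph{crowded} if $|R(\tau)\cap B_7(u)|\geq k^{1+\eps/2}$. We split $K=D+Q$, where
\[
D_\tau(y,u)=\begin{cases}\wK_\tau(y,u)&\text{if $(\tau,u)$ is crowded and $\gamma$-loose,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:infty}
There is an absolute constant $C\geq1$ such that $|D|(\sigma)\leq Cr(\sigma)$ and $|Q|(\sigma)\leq C\delta r(\sigma)$ for all $\sigma\in\Sigma$.
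\end{lem}

\begin{proof}
Write $r=r(\sigma)$. The first bound follows from~\eqref{eq:active} and~\eqref{eq:rowsum}. For the second, we bound three contributions. Throughout, $y\in\sigma$, $\tau=\sigma-y$, $S=S_\tau(y)$, and $u\in R(\tau)$.

\emph{The difference $K-\wK$.} Fix $y$ and put $b_i(u)=\sum_{x\in S}M_i(x,u)$. By~\eqref{eq:rows},
\[
\sum_u\bigl(b_1(u)^2+b_2(u)^2\bigr)=O(k^{1-\eps}).
\]
For $u\in S$ the entry of $K-\wK$ is $O_\delta(b_1(u)+b_2(u))$. By the Cauchy--Schwarz inequality, these entries contribute $O_\delta(k^{1-\eps/2})$. For $u\notin S$ we have $b_0(u)=0$ and
\[
\alpha_\tau(y)-\alpha_{\tau+u}(y)=b_1(u),\qquad \beta_\tau(y)-\beta_{\tau+u}(y)=b_2(u)-e(u),
\]
where $ke(u)$ is the total $P^2$-weight of the pairs in $S\times S$ that meet $N[u]$. Here $0\leq e(u)\leq b_2(u)$. Each pair meets $N[u]$ for at most $2k$ vertices $u$, so $\sum_ue(u)\leq2k^{1-\eps}$ by~\eqref{eq:beta}. By Taylor's theorem the entry of $K-\wK$ is $O_\delta(e(u)+b_1(u)^2+b_2(u)^2)$. Thus each $y$ contributes $O_\delta(k^{1-\eps/2})$ in all. Only $\delta^3$-loose elements contribute, so Lemma~\ref{lem:count} gives $|K-\wK|(\sigma)=O_\delta(k^{-\eps/2}r)$.

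\emph{Entries of $\wK$ with $(\tau,u)$ not crowded.} Suppose $y$ has a nonzero entry of this kind. Then $y$ is active and $Y=R(\tau)\cap B_3(y)$ has fewer than $k^{1+\eps/2}$ elements. For $j\in\{1,2\}$, the Cauchy--Schwarz inequality and~\eqref{eq:rows} give
\[
\sum_{x\in S}\sum_{x'\in R(\tau)}P^j(x,x')\leq\sum_{x'\in Y}(AP^j)(y,x')\leq k^{1-\eps/4}.
\]
Hence $\beta_\tau(y)\leq2k^{-\eps/4}<\delta^3$, and so $\alpha_\tau(y)<3\delta$. The sum in~\eqref{eq:rowsum} is then at most $3\delta k+O_\delta(k^{1-\eps/4})$. By~\eqref{eq:active}, these entries contribute $O(\delta r)$.

\emph{Entries of $\wK$ with $(\tau,u)$ not $\gamma$-loose.} Let $U$ be the set of all $v\in V$ with
\[
|N[v]\cap R(\sigma)|\geq k/2\qquad\text{and}\qquad\sum_{x\in N[v]\cap R(\sigma)}h_\sigma(x)\leq\gamma k.
\]
For each $v\in U$, at least $k/4$ vertices $x\in N[v]\cap R(\sigma)$ have $h_\sigma(x)\leq4\gamma$. Since $h_\sigma(x)\geq|N[x]\cap U|/(2k)$, each such $x$ arises from at most $8\gamma k$ vertices $v$. Therefore $|U|\leq32\gamma r$. The sets $S_{\sigma-y}(y)$ are disjoint, so a fixed $u$ contributes $O_\delta(\sum_xM(x,u))=O_\delta(1)$ over all $y$ together. So the entries with $u\in U$ contribute $O_\delta(\gamma r)$.

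Now suppose $u\notin U$ and $(\tau,u)$ is not $\gamma$-loose. Since $\beta_\tau(u)<\gamma$, the vertex $u$ satisfies the second condition defining $U$, so it fails the first. As $|S_\tau(u)|>3k/4$, we get $|N[y]\cap N[u]|>k/4$. By (i), each $y$ has at most $16k^{1-\eps}$ such $u$. By~\eqref{eq:active}, these entries contribute $O_\delta(k^{-\eps}r)$.

With our choices of $\gamma$ and $k$, each contribution is $O(\delta r)$.
\end{proof}

\subsection{A Quadratic Estimate}

The next lemma exploits the fact that chains are alternating. Put $\|z\|^2=\sum_{\sigma\in\Sigma}|z(\sigma)|^2$ and $\|z\|_*^2=\sum_{\sigma\in\Sigma}r(\sigma)|z(\sigma)|^2$.

\begin{lem}\label{lem:two}
Every $z\in\mathbb C^\Sigma$ satisfies $\sum_\sigma|(Dz)(\sigma)|^2/r(\sigma)\leq k^{-\eps/3}\|z\|_*^2$.
\end{lem}

\begin{proof}
Sums over $\tau$ range over independent $(m-1)$-sets, and vectors indexed by vertices have the Euclidean norm. For $w\in\mathbb R^V$ we have
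\begin{equation}\label{eq:contract}
\sum_\tau\Bigl|\sum_yw(y)z(y,\tau)\Bigr|^2\leq\|w\|^2\|z\|^2.
\end{equation}
This is the standard fact that contraction with a unit vector has norm at most $1$ on $\bigwedge^m\mathbb C^V$, as one sees by extending the vector to an orthonormal basis.

Fix $i\in\{0,1,2\}$. Let $f^i_\tau(y)=F_i(\tau,y)z(y,\tau)$ for $y\in R(\tau)$, and let $f^i_\tau(y)=0$ otherwise. On $[0,1]\times[0,2]$ the function $F_i$ agrees with a smooth function that is $2\pi$-periodic in each variable. So there $F_i=\sum_{a,b\in\mathbb Z}c_{ab}e^{\mathrm i(a\alpha+b\beta)}$, with $\sum|c_{ab}|=O_\delta(1)$. At a position $(\tau,y)$, the definitions of $\alpha$ and $\beta$ give
\[
e^{\mathrm i(a\alpha+b\beta)}=\psi(\tau)\overline{\psi(\tau+y)},\qquad\text{where }\psi=e^{\mathrm i(ar+bg)/k}.
\]
Apply~\eqref{eq:contract} to each of the chains $\overline\psi z$. Since $|\psi|=1$, the triangle inequality yields
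\begin{equation}\label{eq:twisted}
\sum_\tau\Bigl|\sum_yw(y)f^i_\tau(y)\Bigr|^2=O_\delta\bigl(\|w\|^2\|z\|^2\bigr).
\end{equation}

Let $Y(\sigma)$ be the union of $R(\sigma)$ and the sets $N[y]$ for active $y\in\sigma$. By~\eqref{eq:active}, $|Y(\sigma)|=O(r(\sigma))$. If $f^i_\tau(y)\neq0$, then $R(\tau)\subseteq Y(\tau+y)$. So, for $v\in R(\tau)$, the value $(A^2f^i_\tau)(v)$ is unchanged when $z$ is replaced by its restriction to $\{\sigma:v\in Y(\sigma)\}$. Apply~\eqref{eq:twisted} to this restriction, with $w$ the row of $A^2$ indexed by $v$, and sum over $v$. By (i) we obtain
\[
\sum_\tau\sum_{v\in R(\tau)}|(A^2f^i_\tau)(v)|^2=O_\delta\bigl(k^{3-\eps}\|z\|_*^2\bigr).
\]
Also $\sum_\tau\|f^i_\tau\|^2=O_\delta(\|z\|_*^2/k)$ by~\eqref{eq:active}. Since $f^i_\tau$ is supported on $R(\tau)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Af}
\sum_\tau\|Af^i_\tau\|^2=\sum_\tau\langle A^2f^i_\tau,f^i_\tau\rangle=O_\delta\bigl(k^{1-\eps/2}\|z\|_*^2\bigr).
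\end{equation}

Now take another chain $z'$. Let $f'_\tau(u)=z'(u,\tau)$ if $(\tau,u)$ is crowded and $\gamma$-loose, and let $f'_\tau(u)=0$ otherwise. By Lemma~\ref{lem:count}, $\sum_\tau\|f'_\tau\|^2\leq6\|z'\|_*^2/(\gamma k)$. The identity $s(y,\sigma)z(\sigma)=z(y,\sigma-y)$ shows that
\[
\sum_\sigma\overline{z(\sigma)}(Dz')(\sigma)=\sum_{i=0}^2\sum_\tau\sum_{x\in R(\tau)}\overline{(Af^i_\tau)(x)}\,(M_if'_\tau)(x).
\]
Each $M_i$ has operator norm at most $5$. So by~\eqref{eq:Af} the right side is $O_\gamma(k^{-\eps/4}\|z\|_*\|z'\|_*)$. Taking $z=(Dz')/r$ proves the lemma for $z'$.
\end{proof}

\subsection{A Weight on Independent Sets}

The number of moves ending at $\sigma'\in\Sigma$ can grow with $m$ even when $r(\sigma')=1$. To control column sums, we give small weight to sets whose defects are spread far apart.

\begin{lem}\label{lem:weight}
There is a function $\nu:\Sigma\to(0,\infty)$ with the following properties.
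\begin{enumerate}
\item[(a)] For each $\sigma'\in\Sigma$, the sum of $\nu(\tau+y)$ over all moves $(\tau,y,u)$ with $\tau+u=\sigma'$ is at most $6k^{60}r(\sigma')\nu(\sigma')$.
\item[(b)] If $(\tau,y,u)$ is a move and $(\tau,u)$ is crowded, then $\nu(\tau+y)\leq4\nu(\tau+u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the all-ones matrix, and put
\[
W=\frac12\Bigl(P+\frac Jn\Bigr),\qquad\rho=\frac1{64}\sum_{j\geq1}\frac{W^j}{j^2}.
\]
The matrix $\rho$ is symmetric, has positive entries, and has row sums at most $1/4$. Since $\sum_{i=1}^{l-1}i^{-2}(l-i)^{-2}\leq16/l^2$, the matrix product $\rho^2$ is entrywise at most $\rho/4$. If $u\in B_{27}(x)$, then $W^{27}(x,u)\geq(2k)^{-27}$, and so $\rho(x,u)\geq k^{-28}$.

For a nonempty sequence $X=(x_1,\ldots,x_l)$ of vertices, with repetitions allowed, put $|X|=l$ and $\pi(X)=\prod_{j<l}\rho(x_j,x_{j+1})$. Note that $\sum_X\pi(X)|X|<\infty$. Define
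\[
\Phi_\sigma(X)=\begin{cases}\exp\bigl(-|R(\sigma)\setminus B_7(X)|/k\bigr)&\text{if }Z(\sigma)\subseteq B_{20}(X),\\0&\text{otherwise,}\end{cases}
\qquad\nu(\sigma)=\sum_X\pi(X)\Phi_\sigma(X).
\]
Then $0<\nu(\sigma)<\infty$. We first show that
\begin{equation}\label{eq:length}
\sum_X\pi(X)\Phi_\sigma(X)|X|\leq6r(\sigma)\nu(\sigma).
\end{equation}
In each $X$ with $\Phi_\sigma(X)>0$, mark one nearest entry for each defect. At least one and at most $3r(\sigma)$ entries are marked. Deleting an unmarked entry leaves $\Phi_\sigma$ unchanged. Conversely, a sequence $X'$ has $|X'|+1\leq2|X'|$ slots in which an entry can be inserted. The sequences obtained by filling a given slot have total $\pi$-weight at most $\pi(X')/4$. Hence
\[
\sum_X\pi(X)\Phi_\sigma(X)\bigl(|X|-3r(\sigma)\bigr)\leq\frac12\sum_{X'}\pi(X')\Phi_\sigma(X')|X'|,
\]
which is~\eqref{eq:length}.

Now consider a move $(\tau,y,u)$ from $\sigma$ to $\sigma'$. We have
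\begin{equation}\label{eq:local}
R(\sigma')\subseteq R(\sigma)\cup N[y],\qquad N[y]\subseteq B_5(u),\qquad Z(\sigma')\subseteq Z(\sigma)\cup B_5(u),
\end{equation}
because an element $v\in\tau$ can become a defect only if $N[v]$ meets $N[u]$. Suppose $\Phi_\sigma(X)>0$. By Lemma~\ref{lem:count}, $y\in B_3(Z(\sigma))$, so $X$ has an entry in $B_{27}(u)$. Form $X^u$ by replacing the first such entry $x$ with the three entries $x,u,x$. The map $X\mapsto X^u$ is injective, and
\[
\pi(X^u)\geq k^{-56}\pi(X),\qquad\Phi_{\sigma'}(X^u)\geq\Phi_\sigma(X),
\]
the second inequality by~\eqref{eq:local}. Therefore
\[
\nu(\sigma)\leq k^{56}\sum_{X\ni u}\pi(X)\Phi_{\sigma'}(X).
\]
For each $u\in\sigma'$ there are at most $k^4$ choices of $y$. Summing and applying~\eqref{eq:length} to $\sigma'$ proves (a).

For (b), again let $\Phi_\sigma(X)>0$. If $u\in B_{15}(X)$, then~\eqref{eq:local} gives $\Phi_{\sigma'}(X)\geq e^{-1}\Phi_\sigma(X)$. So these sequences contribute at most $e\,\nu(\sigma')$ to $\nu(\sigma)$. Otherwise $B_7(u)$ is disjoint from $B_7(X)$. Since $(\tau,u)$ is crowded, $B_7(u)$ contains at least $k^{1+\eps/2}-k$ vertices of $R(\sigma)$. Hence
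\[
\Phi_{\sigma'}(X^u)\geq\exp(k^{\eps/2}-1)\,\Phi_\sigma(X)\geq k^{56}\Phi_\sigma(X).
\]
These sequences contribute at most $\nu(\sigma')$, and (b) follows from $e+1<4$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Give each $\sigma\in\Sigma$ the mass $r(\sigma)\nu(\sigma)$. Write $\|\cdot\|_q$ for the resulting $L^q$ norm and for the corresponding operator norm. Let $\mathsf Dz=(Dz)/r$ and $\mathsf Qz=(Qz)/r$. By Lemma~\ref{lem:infty},
\[
\|\mathsf D\|_\infty\leq C,\qquad\|\mathsf Q\|_\infty\leq C\delta.
\]
The entries of $Q$ are $O_\delta(1)$ and vanish except on moves. So Lemma~\ref{lem:weight}(a) gives $\|\mathsf Q\|_1\leq k^{61}$.

Let $\theta>0$. By Lemma~\ref{lem:weight}(b), the values of $Dz$ on $\{\nu>\theta\}$ depend only on the values of $z$ on $\{\nu>\theta/4\}$. Applying Lemma~\ref{lem:two} to the restriction of $z$ to the latter set gives
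\[
\sum_{\nu(\sigma)>\theta}\frac{|(Dz)(\sigma)|^2}{r(\sigma)}\leq k^{-\eps/3}\sum_{\nu(\sigma)>\theta/4}r(\sigma)|z(\sigma)|^2.
\]
Integrating over $\theta$, we get $\|\mathsf D\|_2^2\leq4k^{-\eps/3}$, and so $\|\mathsf D\|_2\leq k^{-\eps/8}$.

The Riesz--Thorin theorem~\cite[Theorem~6.27]{F99} shows that every linear operator $\mathsf S$ on $\mathbb C^\Sigma$ satisfies $\|\mathsf S\|_q\leq\|\mathsf S\|_a^{a/q}\|\mathsf S\|_\infty^{1-a/q}$ for $1\leq a\leq q<\infty$. Define $q$ by $k^{\eps/(4q)}=8C$, so that $q\geq2$ for large $k$. Then
\[
\|\mathsf D\|_q\leq Ck^{-\eps/(4q)}=\frac18,\qquad
\|\mathsf Q\|_q\leq k^{61/q}(C\delta)^{1/2}=(8C)^{244/\eps}(C\delta)^{1/2}\leq\frac18,
\]
provided $\delta$ was chosen small enough in terms of $\eps$. This choice is possible because $C$ is absolute.

If $Tz=0$, then~\eqref{eq:T} gives $|z|/2\leq|\mathsf Dz+\mathsf Qz|$ pointwise. Hence $\|z\|_q/2\leq\|z\|_q/4$, and $z=0$. So $T$ is injective, as required.
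\end{proof}

\section{Proving Theorem~\ref{thm:main}}\label{main}

In a graph with maximum degree $\Delta$, call two distinct nonadjacent vertices \emph{$\eps$-twins} if they have more than $(1-\eps)\Delta$ common neighbors. We obtain condition (ii) of Theorem~\ref{thm:core} by joining twins with edges.

\begin{thm}\label{thm:twins}
For every $\eps\in(0,1)$ there is a $\Delta_0$ such that the following holds for all $t\in\N$. Let $G$ have maximum degree $\Delta\geq\Delta_0$. Suppose that each vertex is the start of at most $\Delta^{3-\eps}$ closed walks of length four and has fewer than $t$ $\eps$-twins. Then $G$ is $(\Delta+t)$-good, and consequently $\chi_{pc}(G)\leq\Delta+t$.
\end{thm}

\begin{proof}
We may take $t$ as small as possible. The number of closed walks of length four starting at $y$ is $\sum_u|N(y)\cap N(u)|^2$. So $t-1\leq(1-\eps)^{-2}\Delta^{1-\eps}$. Let $k=\Delta+t$, and form $G^+$ from $G$ by joining each pair of $\eps$-twins. Closed neighborhoods in $G^+$ have at most $k$ vertices.

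Let $A$ be the closed-neighborhood matrix of $G^+$. Write $A=A_0+A_1$, where $A_0$ is the adjacency matrix of $G$. Then $A_1$ is a symmetric zero-one matrix with row sums at most $t$. From $A^2=A_0^2+A_0A_1+A_1A$ we see that each column of $A^2$ has Euclidean norm at most
\[
\Delta^{(3-\eps)/2}+2t\sqrt k\leq k^{(3-\eps/2)/2}
\]
for large $\Delta$. Two distinct vertices that are nonadjacent in $G^+$ have at most $(1-\eps)\Delta+2t\leq(1-\eps/2)k$ common neighbors there. So Theorem~\ref{thm:core}, with $\eps/2$ in place of $\eps$, shows that $G^+$ is $k$-good. Now apply Lemmas~\ref{lem:delete} and~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:twins} with $\eps=\xi/(2t+2)$. Fix a vertex $y$. An $\eps$-twin of $y$ is adjacent to more than $(1-\eps)\Delta$ vertices of $N(y)$ and misses fewer than $\eps\Delta$. If $y$ had $t$ such twins, then they and $y$ would have more than $(1-t\eps)\Delta>\Delta/2$ common neighbors. This is impossible for large $\Delta$.

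The walks are bounded by the usual K\H{o}v\'ari--S\'os--Tur\'an count. Put $\theta=3\Delta^{-2\eps}$ and $j=\lceil2t/\theta\rceil$. Suppose some $j$ vertices each have at least $\theta\Delta$ neighbors in $N(y)$. Let $d_1,\ldots,d_\Delta$ list the numbers of neighbors that the vertices of $N(y)$ have among these $j$, padded with zeros. Their average is at least $\theta j\geq2t$. Count the ordered $(t+1)$-tuples of distinct vertices among the $j$, each together with a common neighbor in $N(y)$. By convexity,
\[
j^{t+1}\Delta^{1-\xi}\geq\sum_{i=1}^\Delta\max\{d_i-t,0\}^{t+1}\geq\Delta(\theta j/2)^{t+1}=(3/2)^{t+1}j^{t+1}\Delta^{1-\xi},
\]
a contradiction. Since $\sum_u|N(y)\cap N(u)|\leq\Delta^2$ and $\eps<1/4$, for large $\Delta$ we get
\[
\sum_u|N(y)\cap N(u)|^2\leq j\Delta^2+\theta\Delta^3\leq\Delta^{3-\eps}.
\]
So $G$ is $(\Delta+t)$-good and $\chi_{pc}(G)\leq\Delta+t$. The statement about independent transversals follows by applying Theorem~\ref{thm:hall} to $\I(G)$.
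\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
In a $K_{t+1,s}$-free graph, any $t+1$ vertices have fewer than $s$ common neighbors. So Theorem~\ref{thm:main} with $\xi=1/2$ gives the upper bound. For $\Delta\geq t$, the disjoint union of $\Delta+t-1$ copies of $K_{t,\Delta}$ is $K_{t+1,s}$-free and has maximum degree $\Delta$. By Theorem~\ref{thm:lower}, it attains the bound.
\end{proof}

Finally, a lower bound on $\Delta$ is needed for every $t$.

\begin{pro}\label{pro:small}
For each $t\in\N$ there is a $K_{t+1,t+1}$-free graph $G$ with $\Delta(G)=2t$ and $\chi_{pc}(G)>\Delta(G)+t$.
\end{pro}

\begin{proof}
Haxell and Wdowinski~\cite{HW23} showed that the disjoint union of three $7$-cycles has a partition into blocks of size $3$ with no independent transversal. Form $G$ by replacing each vertex with an independent set of size $t$ and each edge with a copy of $K_{t,t}$. Then $\Delta(G)=2t$, and $G$ is $K_{t+1,t+1}$-free because the original graph has no $4$-cycle. The blocks now have size $3t$, and there is still no independent transversal.

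As in~\cite{M26}, give the vertices of each block a common list consisting of the color $1$ and $3t-1$ colors that occur in no other block. A proportional coloring would use each of the latter colors exactly once. The vertices colored $1$ would then form an independent transversal. So $G$ is not proportionally $3t$-choosable, and Proposition~\ref{pro:basic} gives $\chi_{pc}(G)>3t$.
\end{proof}

\end{document}
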